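\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\partial}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Recognizing splayed divisors from their singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A divisor is splayed if it is a union of divisors whose equations involve separate variables. Faber's Jacobian criterion decides this for a given factorization of the equation. We prove a necessary and sufficient criterion that uses only the Tjurina algebra and the ambient dimension. It applies to every reduced hypersurface, and the factorization is part of the conclusion. As an application we show that a divisor has reduced singular locus if and only if it is a splayed union of normal divisors with reduced singular loci. Here ``normal'' cannot be improved to ``rational'' or ``log canonical'': we construct irreducible divisors with radical Jacobian ideal and arbitrarily small log canonical threshold.
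\end{abstract}

\maketitle

\section{Introduction}

Two smooth hypersurfaces in a complex manifold $S$ are transversal at a point when they are distinct coordinate hyperplanes in some chart. For singular hypersurfaces $\{g=0\}$ and $\{h=0\}$ one can ask instead that $g$ and $h$ depend on disjoint sets of coordinates. Following E.~Faber \cite{Fab13}, their union $D=\{f=0\}$, $f=gh$, is then called \emph{splayed}. Let $J_f$ be the ideal generated by the partial derivatives of $f$, and let $J'_f=(f)+J_f$ be the ideal of the singular locus $\Sing D$. The main result of \cite{Fab13}, in the form given by P.~Aluffi and Faber \cite{AF13}, says that splayedness is equivalent to the Leibniz property
$$J'_{gh}=gJ'_h+hJ'_g .$$
It is also equivalent to $J'_{gh}=(g,h)\cap J'_g\cap J'_h$. Both tests start from the factors $g$ and $h$, and so do the tests by logarithmic derivations in \cite{Fab13,AF13}.

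In the first part of this article we dispense with the factors. Let $D$ be any reduced hypersurface germ, and let $C$ be a union of irreducible components of $\Sing D$ that have codimension two in $S$. Denote by $\mf a$ the radical ideal of $C$. We prove (Theorem \ref{Thm:main}) that $D$ is a splayed union $D_1\cup\dots\cup D_r$ with $C=\bigcup_{i<j}D_i\cap D_j$ if and only if
$$J'_f=\mf a\cap(J'_f:\mf a)\qquad\text{and}\qquad \mf a/J'_f \text{ is cyclic in codimension}\le 3 .$$
Neither condition can be omitted, and the number $3$ cannot be changed. The conditions refer only to the Tjurina algebra $\calo_S/J'_f$ and to $\dim S$, so these two data determine whether $D$ is splayed. This does not follow from the Mather--Yau theorem, because a non-isolated hypersurface singularity need not be determined by its Tjurina algebra \cite[\S4]{GH85}. The main difficulty is to show that $D$ is reducible at all when $C\neq\emptyset$.

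In the second part we study radical Jacobian ideals. Faber showed that a reducible divisor with radical Jacobian ideal is splayed, and that it has normal crossings if it is moreover free with smooth components \cite[\S4.1]{Fab13}. Smoothness of the components was later replaced by smoothness of the normalization \cite{Fab15,GS14}; see \cite{LS} for quasihomogeneous free divisors and \cite{ES} for monomial Jacobian ideals. In \cite[\S2.3]{Fab15} Faber asked which radical Jacobian ideals of height two occur when equidimensionality is not assumed. We prove, with no further hypothesis, that
$$J'_f \text{ is radical}\quad\Longleftrightarrow\quad
\begin{array}{l} D \text{ is a splayed union of \emph{normal} divisors}\\ \{f_i=0\} \text{ with } J'_{f_i}\text{ radical}\end{array}$$
(Theorem \ref{Thm:radical}). So all height two components of a radical Jacobian ideal come from splayed unions. In the equidimensional case this gives the characterization of normal crossings conjectured in \cite{Fab15}.

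Quadric cones and generic determinants suggest that the normal components might always have rational singularities. This is true up to codimension three, and it fails badly in codimension four: the multiplicity there is unbounded and the log canonical threshold can be arbitrarily small (Theorem \ref{Thm:wild}). We do not classify the normal divisors with radical Jacobian ideal.

\section{Setting and the Leibniz criterion} \label{Sec:setting}

All spaces are complex analytic. Let $S$ be a manifold of dimension $n$, let $p\in S$ and $\calo=\calo_{S,p}$, and let $(D,p)=\{f=0\}$ with $f$ a reduced non-unit. An ideal of $\calo$ and the coherent sheaf that it defines near $p$ are denoted by the same letter. \emph{Codimensions are always taken in $S$.} The ideal $J'_f$ does not depend on the coordinates or on the choice of $f$, and $\calo_{\Sing D,p}=\calo/J'_f$. Since $f\in\sqrt{J_f}$, a radical $J_f$ is equal to $J'_f$.

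As $D$ is Cohen--Macaulay, holomorphic functions on $D$ extend across analytic subsets of codimension $\ge3$, and $D$ is normal exactly when $\Sing D$ has codimension $\ge 3$. Weakly holomorphic functions, that is, holomorphic functions on the normalization, also extend across such subsets.

\begin{defin}
Let $(D,p)=(D_1,p)\cup\dots\cup(D_r,p)$ with $r\geq 1$ and $p\in D_i$ for all $i$. This is a \emph{splayed decomposition} if there are coordinates at $p$, divided into $r$ disjoint groups, such that $D_i$ has a reduced equation $f_i$ involving only the $i$-th group. Its \emph{crossing locus} is $\bigcup_{i<j}D_i\cap D_j$. The divisor is \emph{splayed} at $p$ if it has a splayed decomposition with $r\ge2$.
\end{defin}

For a factorization $f=f_1\cdots f_r$ we write $\hat f_i=f/f_i$.

\begin{thm}[{\cite[\S3.1]{Fab13}, \cite[Cor.~2.6]{AF13}}] \label{Thm:leibniz}
Let $f=gh$ with non-units $g,h$. Then $\{g=0\}\cup\{h=0\}$ is a splayed decomposition if and only if $J'_f=gJ'_h+hJ'_g$.
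\end{thm}

\begin{lem} \label{Lem:several}
Let $f=f_1\cdots f_r$ with non-units $f_i$. If $\hat f_iJ'_{f_i}\subseteq J'_f$ for all $i$, then the divisors $\{f_i=0\}$ form a splayed decomposition.
\end{lem}

\begin{proof}
We use induction on $r$ and may assume $r\ge2$. Put $g=f_1$ and $h=\hat f_1$. From $hJ'_g\subseteq J'_f$ and the product rule we get $J'_f=gJ'_h+hJ'_g$. By Theorem \ref{Thm:leibniz} we may assume that $g=g(x)$ and $h=h(y)$ in coordinates $(x,y)$. Irreducible elements of $\C\{y\}$ stay irreducible in $\C\{x,y\}$, so we may also take $f_2,\dots,f_r\in\C\{y\}$. For $i\ge2$ we have $g(h/f_i)J'_{f_i}\subseteq gJ'_h+hJ'_g$. Since $g$ and $h$ are coprime and $h\in J'_h$, this gives $(h/f_i)J'_{f_i}\subseteq J'_h$. Setting $x=0$ yields the same inclusion in $\C\{y\}$, where the induction hypothesis applies.
\end{proof}

The next lemma is well known.

\begin{lem} \label{Lem:morse}
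If $J'_f=(x_1,\dots,x_c)$, then $f=x_1^2+\dots+x_c^2$ after a change of coordinates.
\end{lem}

\begin{proof}
Put $I=(x_1,\dots,x_c)$. Since $f$ and its derivatives lie in $I$, we have $f\in I^2$, and then $\D_{x_j}f\in I^2$ for $j>c$. Hence $\D_{x_1}f,\dots,\D_{x_c}f$ generate $I$. So the Hessian of $f$ in $x_1,\dots,x_c$ is non-degenerate, and the Morse lemma with parameters applies.
\end{proof}

We say that a germ, or the spectrum of a local ring, is \emph{connected in dimension $k$} if any two proper closed (analytic) subsets that cover it meet in dimension $\ge k$.

\begin{thm}[Hartshorne, Grothendieck] \label{Thm:conn}
Let $V$ be an analytic germ of pure dimension $e$.
\begin{enumerate}
\item If $V$ satisfies Serre's condition $S_2$, then $V$ is connected in dimension $e-1$.
\item If $V$ is connected in dimension $e-1$, then the zero set of $l<e$ non-units on $V$ is connected in dimension $e-1-l$.
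\end{enumerate}
\end{thm}

For (1) see \cite{Har62}. Statement (2) is proved for complete local rings in \cite[XIII, Thm.~2.1]{Gro68}; see also \cite[\S3.1]{FOV99}. It carries over to analytic germs because completion preserves their irreducible components and the dimensions of closed subsets.

\section{A criterion in terms of the singular locus} \label{Sec:criterion}

In this section $C$ is a possibly empty union of irreducible components of codimension two of $(\Sing D,p)$, and $\mf a\supseteq J'_f$ is its radical ideal. The zero module counts as cyclic.

\begin{thm} \label{Thm:main}
The germ $C$ is the crossing locus of a splayed decomposition of $(D,p)$ if and only if
\begin{itemize}
\item[(a)] $J'_f=\mf a\cap(J'_f:\mf a)$, and
\item[(b)] $(\mf a/J'_f)_{\mf p}$ is a cyclic module for every prime $\mf p\subseteq\calo$ of height at most $3$.
\end{itemize}
The decomposition is then unique up to order.
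\end{thm}

Condition (b) says that the first Fitting ideal of $\mf a/J'_f$ has height $\ge4$. Equivalently, the stalks of $\mf a/J'_f$ are cyclic outside an analytic set of codimension $\ge4$. By coherence, each of the two conditions passes from $p$ to all nearby points. We begin with the geometric meaning of (a).

\begin{lem} \label{Lem:a}
Condition {\rm(a)} is equivalent to each of the following:
\begin{itemize}
\item[(a$'$)] no non-zero element of $\mf a/J'_f$ has support contained in $C$;
\item[(a$''$)] $J'_f$ and $\mf a$ agree at the minimal primes of $\mf a$, and no associated prime of $\calo/J'_f$ of height $\geq 3$ contains $\mf a$.
\end{itemize}
If it holds, there is an analytic set $E\subseteq C$ of codimension $\ge3$ such that at each point of $C\setminus E$ one has $D=\{x_1x_2=0\}$ and $C=\{x_1=x_2=0\}$ in suitable coordinates.
\end{lem}

\begin{proof}
Both (a) and (a$'$) say that no associated prime of $\mf a/J'_f$ contains $\mf a$. A minimal prime of $\mf a$ is also minimal over $J'_f$, so it is associated to $\mf a/J'_f$ exactly when the two ideals differ there. All associated primes of $\calo/\mf a$ have height two, so $\mf a/J'_f$ and $\calo/J'_f$ have the same associated primes of height $\ge3$. This proves the equivalence with (a$''$). For the last claim take $E=\Sing C\cup(C\cap\supp(\mf a/J'_f))$ and use Lemma \ref{Lem:morse}.
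\end{proof}

\subsection{The singular locus of a splayed divisor}

The following proposition proves the necessity of the conditions and the uniqueness in Theorem \ref{Thm:main}.

\begin{proposition} \label{Prop:nec}
Let $C$ be the crossing locus of a splayed decomposition given by $f=f_1\cdots f_r$. Then $\mf a=(\hat f_1,\dots,\hat f_r)$, and $(u_i)\mapsto\sum u_i\hat f_i$ induces an isomorphism
\begin{equation} \label{Equ:sum}
\bigoplus_{i=1}^r\calo/J'_{f_i}\;\cong\;\mf a/J'_f .
\end{equation}
Moreover $J'_f=\mf a\cap J'_{f_1}\cap\dots\cap J'_{f_r}$, conditions {\rm(a)} and {\rm(b)} hold, and $C$ determines the decomposition.
\end{proposition}

\begin{proof}
Choose the $f_i$ in separate variables and put $\mf a_0=(\hat f_1,\dots,\hat f_r)$. The zero set of $\mf a_0$ is $C$. Since the $f_i$ are pairwise coprime, the given map identifies $\bigoplus\calo/(f_i)$ with $\mf a_0/(f)$. By the depth lemma $\calo/\mf a_0$ has depth $\ge n-2$, so it has no embedded primes. Because the variables are separate, a general point of a component of $C$ lies on exactly two of the $D_i$, and these are smooth and transversal there. Hence $\mf a_0$ is radical, that is, $\mf a_0=\mf a$. Each variable occurs in at most one factor, so $J'_f=\sum\hat f_iJ'_{f_i}$. This gives (\ref{Equ:sum}).

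The ring $\calo/J'_{f_i}$ is flat over the ring of power series in the variables outside the $i$-th group. Therefore $\hat f_i\in\mf a$ is a non-zerodivisor on it, and (a) follows from (\ref{Equ:sum}). For the same reason, if $\sum u_j\hat f_j$ lies in $J'_{f_i}$, then so does $u_i$. This proves the formula for $J'_f$. Condition (b) holds because $\Sing D_i\cap\Sing D_j$ has codimension $\ge4$ for $i\ne j$.

Finally, a non-empty germ defined by equations in the $i$-th group of variables is not contained in $\{\hat f_i=0\}$, and hence not in $C$. So two distinct irreducible components of $D$ belong to different $D_i$ if and only if their intersection lies in $C$.
\end{proof}

\subsection{Separating the sheets along $C$}

We turn to the converse, and first treat the case in which a suitable factorization is known.

\begin{lem} \label{Lem:given}
Assume {\rm(a)}. Let $f=f_1\cdots f_r$ with non-units $f_i$ such that $\{f_i=f_j=0\}\subseteq C$ for $i\ne j$. Then the divisors $\{f_i=0\}$ form a splayed decomposition.
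\end{lem}

\begin{proof}
The function $u=\hat f_i\,\D_{x_k}f_i$ vanishes on $\Sing D$, so $u\in\mf a$. At a point outside $C$ one of $f_i,\hat f_i$ is a unit, and in either case $u$ lies in the stalk of $J'_f$. By (a$'$) we get $u\in J'_f$. Now apply Lemma \ref{Lem:several}.
\end{proof}

To find the factorization we normalize $D$ along $C$ only. Let $\calb$ be the sheaf of rings of weakly holomorphic functions on $D$ that are holomorphic on $D\setminus C$. The next lemma is an instance of the duality between partial normalizations and their conductors, cf.~\cite{dJvS90}. The quotients in it are taken in the meromorphic functions on $D$.

\begin{lem} \label{Lem:B}
Assume {\rm(a)}. Then $\calb=(\calo_D:\mf a\calo_D)$ and $(\calo_D:\calb)=\mf a\calo_D$. In particular $\calb$ is coherent and satisfies $S_2$, and $\supp(\calb/\calo_D)=C$.
\end{lem}

\begin{proof}
The first equality is clear outside $C$, and at points where $D=\{x_1x_2=0\}$ and $\mf a=(x_1,x_2)$. So it holds outside the set $E$ of Lemma \ref{Lem:a}. Sections of both sides extend across $E$, so it holds everywhere. It implies $\mf a\calo_D\subseteq(\calo_D:\calb)$. Conversely, a section of $(\calo_D:\calb)$ is holomorphic and vanishes on the dense subset $C\setminus E$ of $C$, so it lies in $\mf a\calo_D$. Finally, the dual of a coherent module on the Cohen--Macaulay space $D$ is coherent and satisfies $S_2$.
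\end{proof}

Assume (a) and let $\pi:Y\to D$ be the finite map with $\pi_*\calo_Y=\calb$. For $q\in D$ write
$$\calb_q=B_1\times\dots\times B_r$$
as the product of the local rings of $Y$ at the points above $q$. The idempotent of $B_i$ equals $1$ on a union $D_i=\{f_i=0\}$ of components of $(D,q)$ and $0$ on the other components. It is holomorphic outside $C$, so $D_i\cap D_j\subseteq C$ for $i\neq j$. By Lemma \ref{Lem:given},
\begin{equation} \label{Equ:dec}
(D,q)=(D_1,q)\cup\dots\cup(D_r,q)\quad\text{is a splayed decomposition.}
\end{equation}
The image of $\calo_{S,q}$ in $B_i$ is $\calo_{D_i,q}$. We have to prove that this image is all of $B_i$.

\subsection{Cohen--Macaulay points: a trace argument}

Comparing the Jacobian ideal with a conductor is the method of \cite{GS14,Fab15}, where the normalization is assumed to be smooth. We use traces instead. For $\mf a=J'_f$ the argument amounts to a case of the theorem of Kunz and Waldi \cite[\S5]{KW88} that a reduced Cohen--Macaulay space is smooth if all its regular forms of top degree are K\"ahler forms.

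\begin{proposition} \label{Prop:trace}
Assume {\rm(a)}. Let $q\in D$ be a point at which $\calb_q$ is Cohen--Macaulay and $(\mf a/J'_f)_q$ is cyclic. Then $B_i=\calo_{D_i,q}$ for all $i$.
\end{proposition}

\begin{proof}
In this proof all stalks are taken at $q$, and $B=\calb_q$. Choose coordinates $(t_1,\dots,t_{n-1},z)$ at $q$ such that the $z$-axis is not in the tangent cone of $D$, and put $A=\C\{t\}$. We may assume that $f\in A[z]$ is a Weierstrass polynomial whose degree $m$ is the multiplicity of $D$. Let $\Tr$ be the trace from the total ring of fractions of $\calo_D$ to the fraction field of $A$, and put
$$\langle a,u\rangle=\Tr\big(au/\D_zf\big).$$
This pairing is non-degenerate. By Euler's formula for the complementary module of $A[z]/(f)$, one has $\langle a,\calo_D\rangle\subseteq A$ if and only if $a\in\calo_D$. Hence $\langle a,B\rangle\subseteq A$ if and only if $aB\subseteq\calo_D$, and Lemma \ref{Lem:B} gives an isomorphism of $\calo_D$-modules
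\begin{equation} \label{Equ:dual}
\mf a\calo_D\cong\Hom_A(B,A),\qquad a\mapsto\langle a,-\rangle .
\end{equation}

\emph{Step 1. If $a\in J'_f$ and $u$ is in the Jacobson radical of $B$, then $\langle a,u\rangle(0)=0$.}

Coefficients from $\calo_D$ can be absorbed into $u$. So it suffices to consider $\theta_0=\langle\D_zf,u\rangle$ and $\theta_j=\langle\D_{t_j}f,u\rangle$, which lie in $A$ by (\ref{Equ:dual}). Take $v\in\C^{n-1}$ such that the discriminant of $f$ does not vanish identically on the line $t=sv$. Let $z_1(s),\dots,z_m(s)$ be the Puiseux series of the roots of $f(sv,z)$. The coefficient of $z^{m-k}$ in $f$ has order $\ge k$, so each root is $O(s)$. Thus all exponents of the series are $\ge1$, and the derivatives $z_k'(s)$ are bounded as $s\to0$. The value $u_k(s)$ of $u$ at the smooth point $(sv,z_k(s))$ of $D$ tends to $0$, since $u$ vanishes on $\pi^{-1}(q)$. Differentiating $f(sv,z_k(s))=0$, we find
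$$\theta_0(sv)=\sum_ku_k(s),\qquad\sum_{j=1}^{n-1}v_j\theta_j(sv)=-\sum_ku_k(s)z_k'(s).$$
Both expressions tend to $0$. Since $v$ is general, all $\theta_j$ vanish at $0$.

\emph{Step 2. The fibres of $Y$.}

As $B$ is Cohen--Macaulay, each $B_i$ is a free $A$-module. Let $e_i$ be its rank and let $\mf r_i$ be the maximal ideal of $\overline B_i=B_i/(t)B_i$, so that $\dim_\C\mf r_i=e_i-1$. By freeness, reduction modulo $(t)$ and restriction give a surjection $\Hom_A(B,A)\to\Hom_\C(\mf r_i,\C)$. By (\ref{Equ:dual}) and Step 1 it induces a surjection of $\calo_D$-modules
$$\mf a/J'_f\longrightarrow\Hom_\C(\mf r_i,\C).$$
The target is therefore a cyclic $\C\{z\}$-module. This means that multiplication by $z$ on $\mf r_i$ has at most one Jordan block. In particular $\mf r_i$ is a principal ideal, and $\overline B_i\cong\C[w]/(w^{e_i})$.

If $e_i\ge3$, then $z\notin\mf r_i^2$, for otherwise $\mf r_i/z\mf r_i$ would have dimension $\ge2$. So $z$ generates the algebra $\overline B_i$, and $B_i=\calo_{D_i}$ by Nakayama's lemma. The same conclusion is trivial if $e_i=1$.

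\emph{Step 3. The case $e_i=2$.}

After completing the square we may assume that $f_i=z^2-\varphi(t)$. Write $B_i=A\oplus Aw$, where $w$ generates the kernel of the trace $B_i\to A$. Then $z=\psi w$ and $w^2=\chi$ with $\psi,\chi\in A$, so $\varphi=\psi^2\chi$. Since $B_i$ is local, $\chi$ is not a unit. We must show that $\psi$ is a unit.

Suppose that $\psi$ has an irreducible factor $\varphi_1$. The module $B_i/\calo_{D_i}\cong\calo_S/(z,\psi)$ is a quotient of $B/\calo_D$, so $\mf a\subseteq(z,\psi)$. Hence $\{z=\varphi_1=0\}$ is a component of $C$. At its general points $D$ has the form $\{x_1x_2=0\}$, so $\varphi_1^3$ does not divide $\varphi$. Thus $\chi$ has an irreducible factor $\varphi_2$ that is coprime to $\varphi_1$.

Write $\varphi=\prod\varphi_k^{m_k}$ up to a unit, with distinct irreducible factors $\varphi_k$, and put $\rho=\prod\varphi_k^{m_k-1}$. The ideal $J'_\varphi\subseteq A$ equals $\rho\,\mf b$, where $\mf b$ is generated by $\prod\varphi_k$ and the elements
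$$\sum_km_k(\D_{t_j}\varphi_k)\prod_{l\ne k}\varphi_l,\qquad j=1,\dots,n-1.$$
No $\varphi_k$ divides all of these, so $\mf b$ has height $\ge2$. Also $\mf b\subseteq(\varphi_1,\varphi_2)$. Hence a minimal prime $\mf p_0$ of $(\varphi_1,\varphi_2)$ is minimal over $\mf b$. There are injections
$$A/\mf b\xrightarrow{\ \rho\ }A/J'_\varphi=\calo_S/J'_{f_i}\xrightarrow{\ \hat f_i\ }\calo_S/J'_f,$$
the second one by (\ref{Equ:dec}) and Proposition \ref{Prop:nec}. So $(z,\mf p_0)$ is an associated prime of $\calo_S/J'_f$. It has height $3$ and contains $\mf a$, which contradicts (a$''$).
\end{proof}

\subsection{Arbitrary points: connectedness}

Fulton and Hansen \cite{FH79} used connectedness of a fibre product to prove that certain unramified maps to projective space are embeddings. The last step is a local version of their argument.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
In view of Proposition \ref{Prop:nec} it remains to show that (a) and (b) are sufficient. Since $\calb$ satisfies $S_2$, it is Cohen--Macaulay at all primes of $\calo$ of height $\le3$. Together with (b), this gives an analytic set $R$ of codimension $\ge4$ such that Proposition \ref{Prop:trace} applies at every $q\in D\setminus R$. So $\pi:Y\to S$ is a local embedding at every point outside $\pi^{-1}(R)$.

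Consider the decomposition (\ref{Equ:dec}) at $q=p$, and let $Y_i$ be the germ of $Y$ with local ring $B_i$. We claim that $B_i=\calo_{D_i,p}$. If $n\le3$, then $R$ is empty and this is Proposition \ref{Prop:trace}. So let $n\ge4$.

By Theorem \ref{Thm:conn}(1), $Y_i$ is connected in dimension $n-2$. The irreducible components of $Y_i\times Y_i$ are products of components of $Y_i$. Hence $Y_i\times Y_i$ has pure dimension $2n-2$ and is connected in dimension $2n-3$. The germ
$$W=\{(y,y')\in Y_i\times Y_i:\ \pi(y)=\pi(y')\}$$
is cut out by $n$ equations. By Theorem \ref{Thm:conn}(2) it is connected in dimension $n-3$.

Write $W=\Delta\cup W'$, where $\Delta$ is the diagonal and $W'$ is the closure of $W\setminus\Delta$. If $(y,y)\in W'$, then $\pi$ is not injective near $y$, so $\pi(y)\in R$. Thus $\dim(\Delta\cap W')\le n-4$. Since $\dim\Delta=n-1$, we have $W'\ne W$, and connectedness forces $\Delta=W$. So $\pi$ is injective on $Y_i$. As it is a local embedding outside $\pi^{-1}(R)$, every element of $B_i$ is holomorphic on $D_i\setminus R$, and hence on $D_i$. This proves the claim.

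We have shown that $\calb_p=\prod\calo_{D_i,p}$. Therefore $C=\supp(\calb/\calo_D)$ is equal to $\bigcup_{i<j}D_i\cap D_j$, the crossing locus of the splayed decomposition (\ref{Equ:dec}).
\end{proof}

Writing $\mf q=\mf a/J'_f$, we can state the result inside the Tjurina algebra.

\begin{cor} \label{Cor:tjurina}
Let $T=\calo_{\Sing D,p}$. Then $D$ is splayed at $p$ if and only if $T$ has a proper radical ideal $\mf q$ such that $T/\mf q$ has pure dimension $n-2$, $\mf q\cap\Ann_T\mf q=0$, and $\mf qT_{\mf p}$ is principal for every prime $\mf p$ with $\dim T/\mf p\ge n-3$. In particular, if two divisor germs of the same dimension have isomorphic singular loci and one of them is splayed, then so is the other. \qed
\end{cor}

\begin{exa}
(1) For the Whitney umbrella $f=x^2-y^2z$ we have $J'_f=(x,y^2,yz)$. With $\mf a=(x,y)$ we get $\mf a/J'_f\cong\C$. So (b) holds and (a) fails. The surface is irreducible.

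(2) Let $D\subseteq\C^3$ be the swallowtail and $C$ its curve of self-intersection. The surface is a free divisor, so $\Sing D$ is Cohen--Macaulay, and the two sheets of $D$ are transversal along $C\setminus\{0\}$. Thus (a$''$) holds. But $C$ is smooth and $D$ has multiplicity three, so $\mf a/J'_f$ needs two generators at the origin. Again $D$ is irreducible. Hence (b) cannot be omitted, or restricted to primes of height $\le2$.

(3) The divisor defined by $(x_1^2-x_2^3)(x_3^2-x_4^3)$ is splayed. By (\ref{Equ:sum}) the module $\mf a/J'_f$ of its crossing locus is not cyclic at the origin of $\C^4$. Hence (b) cannot be required in height $4$.
\end{exa}

\section{Applications} \label{Sec:appl}

\subsection{The structure of radical Jacobian ideals}

Let $N$ be the union of all components of $\Sing D$ of codimension two. This is the non-normal locus of $D$. Let $\mf n$ be its radical ideal. For $C=N$ the second condition of Theorem \ref{Thm:main} follows from the first.

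\begin{thm} \label{Thm:radical}
The following are equivalent:
\begin{enumerate}
\item $J'_f=\mf n\cap(J'_f:\mf n)$;
\item the irreducible components $D_i=\{f_i=0\}$, $i=1,\dots,r$, of $(D,p)$ are normal and form a splayed decomposition.
\end{enumerate}
The ideal $J'_f$ is radical if and only if {\rm(2)} holds and all $J'_{f_i}$ are radical. In that case
\begin{equation} \label{Equ:radical}
J'_f=(\hat f_1,\dots,\hat f_r)\cap J'_{f_1}\cap\dots\cap J'_{f_r},
\end{equation}
and each $J'_{f_i}$ is the unit ideal or has height $\ge3$.
\end{thm}

\begin{proof}
Assume (1). The support of $\mf n/J'_f$ lies in $\Sing D$, and by Lemma \ref{Lem:a} none of its components lies in $N$. So it has codimension $\ge3$ and meets $N$ in codimension $\ge4$. Outside $N$ the module $\mf n/J'_f$ is generated by $1$. Hence (b) holds, and by Theorem \ref{Thm:main} there is a splayed decomposition $D_1\cup\dots\cup D_r$ with crossing locus $N$. A component of $\Sing D_i$ is defined by equations in the $i$-th group of variables, so it is not contained in $N$. As it lies in $\Sing D$, it has codimension $\ge3$. Thus $D_i$ is normal, and in particular irreducible. Conversely, if (2) holds, then the crossing locus is $N$, and (1) follows from Proposition \ref{Prop:nec}.

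Suppose that $J'_f$ is radical. The square of an element of $\mf n\cap(J'_f:\mf n)$ lies in $J'_f$, so (1) holds. By (\ref{Equ:sum}) we have $J'_{f_i}=(J'_f:\hat f_i)$, which is radical. Conversely, under (2), Proposition \ref{Prop:nec} gives (\ref{Equ:radical}) and shows that its first term is $\mf n$. So $J'_f$ is radical if all $J'_{f_i}$ are.
\end{proof}

In particular, an irreducible hypersurface germ with reduced singular locus is normal. If $J'_f$ is radical and $\Sing D=N$, then the proof shows that every $\Sing D_i$ is empty, so $D$ has normal crossings. This is the equidimensional case mentioned in the introduction.

\subsection{How singular can the normal components be?}

Let $D$ be normal with $J'_f$ radical. By Lemma \ref{Lem:morse}, outside a set of codimension four $D$ is smooth or given by $x_1^2+x_2^2+x_3^2=0$. So it has rational singularities there, of multiplicity at most two. In codimension four there is no such restriction.

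\begin{thm} \label{Thm:wild}
Let $d=2^k$ with $k\ge2$. There is a divisor germ $D=\{F=0\}$ such that
\begin{enumerate}
\item $J_F=J'_F$ is radical and $\Sing D$ is Cohen--Macaulay of codimension three, so that $D$ is normal and irreducible;
\item $D$ has multiplicity $d$ along a submanifold of codimension four;
\item $D$ does not have rational singularities, and the log canonical threshold of $F$ is at most $4/d$.
\end{enumerate}
\end{thm}

The divisor will be the total space of a family of cones over nodal surfaces. Call a surface $X=\{g=0\}\subseteq\PP^3$ of degree $d\ge2$ \emph{full} if it is not a cone, its only singularities are nodes, and every form of degree $d-1$ that vanishes at all nodes is a linear combination of the partial derivatives of $g$. A smooth quadric is full. To raise the degree we use B.~Segre's construction of nodal surfaces by squaring the coordinates, see \cite{CC82}. What we need is that it preserves fullness.

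\begin{lem} \label{Lem:segre}
If there is a full surface of degree $d$, then there is one of degree $2d$.
\end{lem}

\begin{proof}
Let $X=\{g=0\}$ be full of degree $d$. It is not a cone, and it is not the tangent surface of a curve because its singularities are isolated. So its dual variety $X^\vee$ is a surface. By biduality $X^\vee$ is not a plane, and a general tangent plane $H$ avoids the nodes of $X$ and cuts out a curve whose only singularity is one node. Since $X^\vee$ is not a cone with vertex at its general point, a second general tangent plane meets $H$ in a general line of $H$.

We may therefore take four general tangent planes as coordinate planes $\{y_i=0\}$. The vertices of the coordinate tetrahedron are not on $X$, its edges are transversal to $X$, and the point of tangency $p_i$ of $\{y_i=0\}$ lies on no edge. Note that
\begin{equation} \label{Equ:tangent}
(\D_jg)(p_i)\neq0\iff j=i .
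\end{equation}
Write $x^2=(x_1^2,\dots,x_4^2)$, and put $g'(x)=g(x^2)$ and $X'=\{g'=0\}$. Then $\D_ig'=2x_i(\D_ig)(x^2)$. So $x$ is singular on $X'$ exactly when the restriction of $g$ to the smallest coordinate subspace containing $x^2$ is singular at $x^2$. This happens above the nodes of $X$, where the squaring map is unramified, and above the $p_i$, where $X'$ has a local equation $x_i^2+uv=0$. Hence $X'$ has only nodes. As its degree is at least $4$, it is not a cone.

The space of forms of degree $2d-1$ that vanish at the nodes of $X'$ is stable under sign changes of the $x_i$. So it is spanned by forms of the two types
$$x_i\,Q(x^2),\quad\deg Q=d-1,\qquad\qquad x_ix_jx_k\,Q(x^2),\quad\deg Q=d-2,$$
with $i,j,k$ distinct. In both cases $Q$ vanishes at the nodes of $X$.

In the first case $Q=\sum c_j\D_jg$ because $X$ is full. Also $Q(p_j)=0$ for $j\ne i$, so $c_j=0$ for $j\ne i$ by (\ref{Equ:tangent}). Thus $x_iQ(x^2)$ is a multiple of $\D_ig'$.

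In the second case $Q(p_l)=0$, where $l$ is the fourth index. If $Q\neq0$, then $y_1Q,\dots,y_4Q$ are independent forms of degree $d-1$ vanishing at the nodes of $X$. By fullness they span the same space as the derivatives of $g$. So $Q$ divides $\D_lg$, which contradicts (\ref{Equ:tangent}). Hence $Q=0$, and $X'$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:wild}]
By Lemma \ref{Lem:segre} there is a full surface $\{g=0\}$ of degree $d$. Choose a set $\Sigma=\{q_1,\dots,q_\delta\}$ of its nodes that imposes independent conditions on forms of degree $d-1$, and the same conditions as the set of all nodes. Let $I\subseteq\C[x_1,\dots,x_4]$ be the homogeneous ideal of $\Sigma$. Then $I_{d-1}$ is spanned by the derivatives of $g$. As in the last proof, a non-zero element of $I_{d-2}$ would divide all of them. This is impossible since the singularities are isolated, so $I_j=0$ for $j\le d-2$. By the independence of the conditions, $I$ is $d$-regular in the sense of Castelnuovo--Mumford. Therefore
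\begin{equation} \label{Equ:I}
I=(\D_1g,\dots,\D_4g)+(I_d).
\end{equation}

Choose a linear form $\ell$ with no zero on $\Sigma$, and regard the $q_i$ as points of $\{\ell=1\}\subseteq\C^4$. For a form $G$ of degree $d$ close to $g$, the restriction of $G$ to $\{\ell=1\}$ has a unique critical point $q_i(G)$ near $q_i$, which depends holomorphically on $G$. The differential at $g$ of the function $G\mapsto G(q_i(G))$ is evaluation at $q_i$. These $\delta$ differentials are independent, because $\Sigma$ also imposes independent conditions in degree $d$. Hence
$$U=\{G:\ G(q_i(G))=0\text{ for }i=1,\dots,\delta\}$$
is a smooth germ at $g$ with tangent space $I_d$. We put
$$S=\C^4\times U,\qquad p=(0,g),\qquad F(x,G)=G(x).$$

The function $F$ and its derivatives in $x$ vanish on the $\delta$ distinct submanifolds $L_i=\{(\lambda q_i(G),G):\lambda\in\C,\ G\in U\}$. Differentiating $F(\lambda q_i(G),G)=0$ shows that the derivatives in the directions of $U$ vanish there too. So $M=\calo_{S,p}/J_F$ maps onto the local ring $\calo_{L,p}$ of the reduced germ $L=\bigcup L_i$.

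Regard both rings as modules over $A=\calo_{\C\times U,(0,g)}$ by means of the map $(x,G)\mapsto(\ell(x),G)$. By (\ref{Equ:I}), the restriction of $J_F$ to $\C^4\times\{g\}$ is $I\C\{x\}$. Hence
$$M/\mf m_AM=\C\{x\}/(I,\ell)$$
has dimension $\delta$, and by the Weierstrass preparation theorem $M$ is generated by $\delta$ elements over $A$. On the other hand, each $L_i$ maps isomorphically onto $\C\times U$, so $\calo_{L,p}$ has rank $\delta$. The composite of the surjections
$$A^\delta\longrightarrow M\longrightarrow\calo_{L,p}$$
is therefore injective, and both maps are isomorphisms. Thus $M$ is reduced and Cohen--Macaulay of codimension three. This proves (1).

The multiplicity of $F$ along $\{0\}\times U$ is $d$, which gives (2). Let $\sigma:S'\to S$ be the blowup of this submanifold, with exceptional divisor $E'$, and let $D'$ be the strict transform of $D$. Then
$$K_{S'}+cD'=\sigma^*(K_S+cD)+(3-cd)E'.$$
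So $(S,cD)$ is not log canonical for $c>4/d$. For $c=1$, adjunction shows that a generator of the dualizing module of $D$ has a pole of order $d-3>0$ along $D'\cap E'$. Since $D'$ is smooth at the general points of $D'\cap E'$, the singularities of $D$ are not rational. This proves (3).
\end{proof}

For $d=4$ the surface given by Lemma \ref{Lem:segre} has sixteen nodes, and $D$ is the total space of the local family of cones over Kummer quartics.

\end{document}
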